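\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\UU}{\mathbb U}
\newcommand{\VV}{\mathbb V}
\newcommand{\BB}{\mathbb B}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cf}{\mathfrak c}
\newcommand{\xh}{\widehat x}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tdiv}{div}
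\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Random polarity reversals in a model of the Earth's core]{Self-sustained magnetic field and random polarity reversals in a model of the Earth's core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the whole-core geodynamo model of Bedrossian, Schang and Weber can sustain its magnetic field forever and reverse it at random times. The result holds for all values of the physical constants and for every Leray--Hopf solution starting in an open set. The forcing acts only on the buoyancy. It is a smooth source, constructed for the purpose, which selects one of two fixed profiles by a fair coin toss once per period. The exterior field is then close to an axial dipole whose strength obeys a discrete double-well Langevin equation. Almost surely the dipole reverses infinitely often, and the polarity intervals are long and nearly exponentially distributed. The main difficulty is to amplify the field without destabilizing the fluid, at arbitrarily small viscosity and with no regularity theory. We overcome it by showing that strong stratification and no-slip walls allow a heat source to dictate the radial velocity of every weak solution.
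\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Earth has had a magnetic field for billions of years, although currents in a motionless core would die out within some tens of thousands of years. Dynamo theory attributes this to regeneration of the field by the motion of the liquid core. The paleomagnetic record supplies a second fact to be explained. The field is dominated by a dipole along the rotation axis, which keeps one polarity for a long time and then reverses. Since the work of Cox \cite{Cox}, the reversal times have commonly been modeled by a Poisson process. Both persistence and reversals are seen in simulations of the magnetohydrodynamic (MHD) equations \cite{GR}.

Bedrossian, Schang and Weber \cite{BSW} recently formulated the system behind such simulations, with a rotating conducting inner core and an insulating exterior. They constructed global weak solutions and proposed to study the system under a random buoyancy source. Their theorem leaves open whether the model can do what it was built to explain. In this paper we show that it can. For every choice of the physical constants, we construct a random buoyancy source under which the field is sustained and reverses with approximately Poisson statistics.

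\subsection{Model Description}
Write $r=|x|$ and $\xh=x/r$. The inner core, outer core, core and exterior are
\[
\Omega_i=\{r<R_i\},\quad \Omega_o=\{R_i<r<R_o\},\quad \Omega_c=\{r<R_o\},\quad \Omega_e=\{r>R_o\}.
\]
The velocity $u$, buoyancy $\theta$ and magnetic field $B$ satisfy
\begin{equation}\label{eq:model}
\begin{aligned}
\partial_tu+u\cdot\nabla u+\nabla p&=\nu\Delta u+(\rho\mu)^{-1}\curl B\times B+g\theta\xh-Le_3\times u&&\text{in }\Omega_o,\\
\partial_t\theta+u\cdot\nabla\theta&=\kappa\Delta\theta+f,\qquad \tdiv u=0&&\text{in }\Omega_o,\\
\partial_tB&=\curl(u\times B)-\curl(\sigma^{-1}\curl\mu^{-1}B)&&\text{in }\Omega_i,\ \Omega_o,
\end{aligned}
\end{equation}
with $\tdiv B=0$ in $\R^3$ and $\curl B=0$ in $\Omega_e$. The inner core is a rigid ball with velocity $u=\omega\times x$ and moment of inertia $J$. It turns freely under the viscous, magnetic and Coriolis torques. The fluid sticks to both walls. The buoyancy satisfies $\partial_r\theta=f_b$ on $\partial\Omega_i$ and $\theta=\theta_b$ on $\partial\Omega_c$. Across both spheres, the normal part of $B$ and the tangential parts of $\mu^{-1}B$ and of the electric field are continuous.

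Throughout, $\nu,\kappa,\rho,g,J$, the conductivities $\sigma_i,\sigma_o$ and the permeabilities $\mu_i,\mu_o,\mu_e$ are arbitrary positive constants. The radii $0<R_i<R_o$, the rotation rate $L\in\R$, and the data $\theta_b\in H^{1/2}(\partial\Omega_c)$ and $f_b\in H^{-1/2}(\partial\Omega_i)$ are also arbitrary.

\subsection{Main Result}
Given two profiles $f_\pm$ on $[0,T]\times\overline{\Omega}_o$ and a sequence of signs $\xi=(\xi_n)_{n\ge0}$, we consider sources
\begin{equation}\label{eq:source}
f(t)=f_{\xi_n}(t-nT)+\widetilde f(t)\quad\text{for }nT\le t<(n+1)T,\qquad \sup_{t\ge 0}\int_t^{t+1}\norm{\widetilde f}_{(\TT^1)'}^2\le M.
\end{equation}
Here $\widetilde f$ is any additional source of size at most $M$, and may be zero. The function spaces and the notion of solution are recalled in Sections \ref{sec:spaces} and \ref{sec:weak}.

Let $D=-\nabla(x_3/r^3)$ be the axial dipole. Measuring the field in a unit $K^{-1}$, we define the mean axial dipole coefficient in the $n$th period by
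\[
m_n=\frac{K}{T\norm{D}^2_{L^2(\Omega_e)}}\int_{nT}^{(n+1)T}\!\!\int_{\Omega_e}B\cdot D\dd x\dd t .
\]
A \emph{reversal} is a passage between $m_n\ge\frac12$ and $m_n\le-\frac12$. Our solutions will have $m_1>\frac12$, so the reversal times are
\[
n_0=1,\qquad n_k=\min\{n>n_{k-1}:(-1)^km_n\ge\tfrac12\}.
\]

\begin{theorem}\label{thm:main}
Fix the physical constants, the boundary data, $M\ge0$ and $\eta\in(0,1)$. There exist $T,K,c,C>0$, a number $n_*\ge1/\eta$, smooth profiles $f_\pm$, and a nonempty open set $\mathcal O$ of finite-energy initial data with the following properties. The profiles equal one time-independent function near $t=0$ and $t=T$. For every source \eqref{eq:source} and every Leray--Hopf solution with data in $\mathcal O$:
\begin{enumerate}
\item The field is sustained: $\displaystyle c\le\int_{nT}^{(n+1)T}\norm{B}_{L^2(\R^3)}^2\dd t\le C$ for all $n\ge0$.
\item The exterior field is nearly an axial dipole: $\displaystyle\frac1T\int_{nT}^{(n+1)T}\norm{KB-m_nD}_{L^2(\Omega_e)}\dd t\le\eta$ for all $n\ge1$.
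\end{enumerate}
If the $\xi_n$ are independent fair coin tosses, then in addition:
\begin{enumerate}
\setcounter{enumi}{2}
\item Almost surely, every such solution reverses infinitely often, and $\displaystyle\liminf_{n\to\infty}n^{-1}\#\{k:n_k\le n\}\ge c$.
\item Suppose a solution is chosen for each $\xi$ so that its restriction to $[0,(n+1)T]$ depends only on $\xi_0,\dots,\xi_n$. Then, for every $k\ge1$,
\[
\sup_{s\ge0}\Big|\,\mathbb P\big(n_{k+1}-n_k>sn_*\ \big|\ \xi_0,\dots,\xi_{n_k}\big)-e^{-s}\Big|\le\eta .
\]
\end{enumerate}
\end{theorem}

Solutions as in (4) always exist (Remark \ref{rem:existence}). The source forgets its past after one period, whereas a polarity interval lasts about $n_*$ periods. Behind the theorem is a pathwise law for the dipole, Theorem \ref{thm:langevin}: up to any prescribed error,
\begin{equation}\label{eq:langevin}
m_n=m_{n-1}+\alpha\,(m_{n-1}-m_{n-1}^3)+\beta\sqrt\alpha\,\xi_n ,
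\end{equation}
where the small numbers $\alpha,\beta$ can be chosen freely. The cubic term comes from the Lorentz force.

There is no restriction on the Ekman or Prandtl numbers, so the values for the Earth are included. No uniqueness or regularity of solutions is assumed. On the other hand, the source is large and specially designed. It maintains a stable stratification and drives the flow by uneven heating. We prove nothing about uniform heating, white-noise sources, or data outside $\mathcal O$.

\subsection{Related Work}
Kinematic dynamos, in which the velocity is prescribed, were first constructed in a ball by Backus \cite{Backus} and Herzenberg \cite{Herzenberg}. Recent work on the torus includes the random fast dynamo of Rowan \cite{Rowan} and the smooth autonomous fast dynamo of Coti Zelati, Sorella and Villringer \cite{CZSV}. For the full MHD equations, nonlinear instability of non-magnetic states was proved by G\'erard-Varet \cite{GV} and by G\'erard-Varet and Rousset \cite{GVR} under mechanical forcing, and by Navarro-Fern\'andez and Villringer \cite{NFV} for Taylor--Couette flow. These results follow the field until it leaves a neighborhood of zero. F\"oldes, Friedlander, Glatt-Holtz and Richards \cite{FFGR} studied statistically steady states of rotating MHD with a random buoyancy source, in the presence of an imposed field.

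Bistable stochastic equations such as \eqref{eq:langevin} are standard phenomenological models of reversals \cite{SOH}. Hoyng and Duistermaat \cite{HD} studied a dipole mode coupled by noise to a second mode, and our reduced dynamics is of this kind. We are not aware of an earlier rigorous derivation of such a law, or of Poisson reversal statistics, from the MHD equations.

Several ideas in the proof have older sources. The cycle alternates differential rotation with regeneration of the poloidal field, as proposed by Parker \cite{Parker}. The use of long pauses to filter out unwanted modes is due to Backus \cite{Backus}. We produce missing forces from the Reynolds stress of fast oscillations, following Agrachev and Sarychev \cite{AS}. Control through the temperature alone was achieved for two-dimensional Boussinesq flows by Nersesyan and Rissel \cite{NR} and Rissel \cite{Rissel}. Strong stratification limits are treated in \cite{EM,Charve}. Our damping of gravity waves by no-slip walls is analogous to the damping of sound in \cite{DGLM} and to the criterion for enhanced dissipation in \cite{CKRZ}.

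The new difficulty is stability. A flow that stretches the magnetic field also stretches velocity perturbations, and when $\nu\ll(\sigma\mu)^{-1}$ these decay more slowly than the field. We first show that, under strong stratification, a heat source can impose any compactly supported flow, up to a perturbation that is tangent to spheres. A rotation whose rate depends only on $r$ does no work on such a perturbation. It nevertheless winds a radial magnetic field into an arbitrarily strong toroidal one. This gives unlimited magnetic gain at no cost in stability. A weak stirring of the toroidal field, resisted by magnetic tension, then computes the map \eqref{eq:langevin}, and a weak radial flow turns the result into a new dipole.

\subsection{Outline}
Section \ref{sec:spaces} recalls the function spaces and derives scalar equations for the two parts of the magnetic field. Section \ref{sec:weak} treats weak solutions under strong stratification. Section \ref{sec:cycle} constructs one cycle of the dynamo. Section \ref{sec:reversals} iterates the cycle and proves Theorem \ref{thm:main}. Two auxiliary lemmas are in Appendix \ref{sec:appendix}.

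\subsection{Notation}
We set $\Lambda=x\times\nabla$, so that $\Delta_S=\Lambda\cdot\Lambda$ is the Laplacian in the angular variables. The angular gradient is $\nabla_S$, the longitude is $\varphi$, and $u_r=u\cdot\xh$. We write $\{F,G\}=\Lambda F\cdot\nabla G$. \emph{Degree} refers to the expansion in spherical harmonics. The letters $C$ and $\gamma$ denote large and small positive constants that may change from line to line. A norm without subscript is the $L^2$-type norm of the space in question.

\section{Function spaces}\label{sec:spaces}

We use the spaces of \cite{BSW}. The space $\UU^1$ consists of the divergence-free $u\in H^1_0(\Omega_c)$ with $u=\omega_u\times x$ in $\Omega_i$. The space $\BB^1$ consists of the fields that are $H^1$ in each of the three regions, with $\tdiv B=0$ and $\curl\mu^{-1}B\in L^2(\R^3)$, and with $\curl B=0$ in $\Omega_e$. Their $L^2$ closures $\UU^0$ and $\BB^0$ carry the inner products
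\[
\ip{u,v}=\rho\int_{\Omega_o}u\cdot v+J\omega_u\cdot\omega_v,\qquad \ip{B,A}=\int_{\R^3}\mu^{-1}B\cdot A .
\]
Let $\TT^1=\{\phi\in H^1(\Omega_o):\phi|_{\partial\Omega_c}=0\}$, and fix an extension $\theta^c\in H^1(\Omega_o)$ of $\theta_b$. With $D^S$ the symmetric gradient, define
\begin{align*}
a(u,v)&=2\rho\nu\int_{\Omega_o}D^Su:D^Sv,& \ell(u,v)&=L\ip{e_3\times u,v},& b(u,v,w)&=\int_{\Omega_o}(u\cdot\nabla v)\cdot w,\\
d(B,A)&=\int_{\Omega_c}\sigma^{-1}\curl\mu^{-1}B\cdot\curl\mu^{-1}A,\hspace{-3cm}&&& \cf(v,B,A)&=\int_{\Omega_c}(v\times B)\cdot\curl\mu^{-1}A .
\end{align*}
In $\ell$, the angular velocity paired with $\omega_v$ is $e_3\times\omega_u$. In particular $\ell(u,u)=0$.

We need three facts from \cite[Sections 2 and 3]{BSW}. First, the dissipation $\cD(u,B)=a(u,u)+d(B,B)$ is equivalent to the square of the piecewise $H^1$ norm on $\UU^1\times\BB^1$. Second, every divergence-free $L^2$ field on $\R^3$ supported in $\overline\Omega_c$ equals $\curl\mu^{-1}A$ for some $A\in\BB^1$. Third,
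\begin{equation}\label{eq:lorentz}
\cf(v,B,B)=\mu_o^{-1}b(B,v,B)\qquad(v\in\UU^1,\ B\in\BB^1).
\end{equation}
In $\Omega_e$ a field $B\in\BB^0$ is the gradient of the solution of a Neumann problem. Hence
\begin{equation}\label{eq:exterior}
\norm{B}_{L^2(\Omega_e)}\le C\norm{B_r}_{H^{-1/2}(\partial\Omega_c)}\le C\norm B_{L^2(\Omega_c)},
\end{equation}
and $\BB^1$ embeds compactly in $\BB^0$.

\subsection{Poloidal and toroidal fields}
A divergence-free field is the sum of a \emph{poloidal} field $\curl\Lambda P$ and a \emph{toroidal} field $\Lambda\chi$, where $P$ and $\chi$ have mean zero on each sphere \cite{Backus}. The two parts are orthogonal on each sphere, and the splitting preserves $\UU^1$ and $\BB^1$. We have
\begin{equation}\label{eq:poloidal}
\curl\Lambda P=x\Delta P-\nabla(P+x\cdot\nabla P),\qquad x\cdot\curl\Lambda P=\Delta_SP .
\end{equation}
Let $\VV^j$ be the toroidal subspace of $\UU^j$. Its elements are tangent to spheres, and it contains the rotation of the inner core. For $B\in\BB^1$ we write
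\[
B=\curl\Lambda\Delta_S^{-1}\psi+\mu\Lambda\chi,\qquad\psi=x\cdot B .
\]
Then $\psi\in H^1(\Omega_c)$ continues harmonically to $\Omega_e$, and $\chi\in H^1_0(\Omega_c)$. The poloidal part of $B$ has $L^2$ norm at most $C\norm\psi_{H^1(\Omega_c)}$.

Put $\mathsf q(F,G)=r^{-2}[\partial_r(rF)\,\partial_r(rG)+\nabla_SF\cdot\nabla_SG]$. We define two operators by their forms:
\begin{align*}
\cA_P\ \text{on }L^2(\Omega_c,\sigma\dd x):&\quad \int_{\R^3}\mu^{-1}\mathsf q(\psi,\phi),\quad \psi,\phi\in H^1(\Omega_c)\ \text{extended harmonically};\\
\cA_T\ \text{on }L^2(\Omega_c,\mu\dd x):&\quad \int_{\Omega_c}\sigma^{-1}\mathsf q(\chi,\phi),\quad \chi,\phi\in H^1_0(\Omega_c).
\end{align*}
We apply them to functions with mean zero on spheres, where both forms are coercive in $H^1$. Both operators commute with rotations and are constant multiples of $-\Delta$ inside $\Omega_o$.

In each degree, $\cA_T$ is a radial Sturm--Liouville operator whose form increases strictly with the degree. Its lowest eigenvalue $\lambda>0$ therefore has an orthonormal eigenbasis
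\[
\Phi_j=\Phi(r)\,\xh_j,\qquad j=1,2,3,
\]
with $\Phi>0$ on $(0,R_o)$, and the rest of the spectrum lies above $\lambda+\gamma$. We write $y\cdot\Phi=\sum_j y_j\Phi_j$ for $y\in\R^3$.

\begin{lemma}\label{lem:scalar}
Let $(u,B)\in L^2_t(\UU^1\times\BB^1)$ satisfy $\frac{\mathrm d}{\mathrm dt}\ip{B,A}+d(B,A)=\cf(u,B,A)$ for all $A\in\BB^1$. Then
\begin{equation}\label{eq:psi}
\partial_t\psi+u\cdot\nabla\psi+\cA_P\psi=B\cdot\nabla(x\cdot u).
\end{equation}
If $u$ and $B$ are toroidal, the induction equation is equivalent to
\begin{equation}\label{eq:chi}
\partial_t\chi+u\cdot\nabla\chi+\cA_T\chi=0 .
\end{equation}
Moreover, for $v\in\VV^1$,
\begin{equation}\label{eq:ctor}
\cf(v,\mu\Lambda\chi,\mu\Lambda\phi)=\int_{\Omega_c}\mu\,(v\cdot\nabla\chi)\,\Delta_S\phi .
\end{equation}
\end{lemma}

\begin{proof}
For smooth $\phi$, choose $A\in\BB^1$ with $\curl\mu^{-1}A=\sigma\mathbf 1_{\Omega_c}\Lambda\phi=-\curl(\sigma\mathbf 1_{\Omega_c}\phi x)$. Writing $B$ as a curl and integrating by parts gives $\ip{B,A}=-\int\sigma\psi\phi$. Next,
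\[
d(B,A)=\int_{\R^3}\mu^{-1}B\cdot\curl\Lambda\phi=-\int_{\R^3}\mu^{-1}\mathsf q(\psi,\phi),\qquad
\cf(u,B,A)=\int_{\Omega_c}\sigma\big[(x\cdot u)B\cdot\nabla\phi-\psi\,u\cdot\nabla\phi\big].
\]
This is \eqref{eq:psi}.

For toroidal $v$ we have $v\times\Lambda\chi=(v\cdot\nabla\chi)x$, which gives \eqref{eq:ctor} by \eqref{eq:poloidal}. Since this vector is radial, poloidal test fields contribute nothing when $u$ and $B$ are toroidal. The test field $A=-\mu\Lambda\Delta_S^{-1}\phi$ gives \eqref{eq:chi}.
\end{proof}

Weak solutions of such scalar equations satisfy the energy identity, and the drift does not appear in it (Lemma \ref{lem:identity}). We use this fact freely.

\section{Weak solutions}\label{sec:weak}

\begin{definition}\label{def:LH}
A Leray--Hopf solution is a triple $(u,B,\theta)$ such that $(u,B,\theta-\theta^c)$ is weakly continuous in $\UU^0\times\BB^0\times L^2(\Omega_o)$, lies in $L^2_{\rm loc}([0,\infty);\UU^1\times\BB^1\times\TT^1)$, and satisfies
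\begin{align*}
\tfrac{\mathrm d}{\mathrm dt}\ip{u,v}+a(u,v)+\ell(u,v)+\rho b(u,u,v)&=-\cf(v,B,B)+\rho g\textstyle\int_{\Omega_o}\theta v_r,\\
\tfrac{\mathrm d}{\mathrm dt}\ip{B,A}+d(B,A)&=\cf(u,B,A),\\
\tfrac{\mathrm d}{\mathrm dt}\textstyle\int_{\Omega_o}\theta\phi+\int_{\Omega_o}(u\cdot\nabla\theta)\phi+\kappa\int_{\Omega_o}\nabla\theta\cdot\nabla\phi&=\ip{f,\phi}-\kappa\ip{f_b,\phi}_{\partial\Omega_i}
\end{align*}
for all $(v,A,\phi)\in\UU^1\times\BB^1\times\TT^1$. We also require, for $s=0$ and for almost every $s>0$, that
\begin{equation}\label{eq:energy}
\tfrac12\norm{(u,B)(t)}^2+\int_s^t\cD(u,B)\le\tfrac12\norm{(u,B)(s)}^2+\rho g\int_s^t\!\!\int_{\Omega_o}\theta u_r\qquad\text{for all }t\ge s .
\end{equation}
Such times $s$ are called admissible.
\end{definition}

\begin{remark}\label{rem:existence}
In \cite{BSW} an energy inequality is stated only from $s=0$, but the solutions constructed there satisfy Definition \ref{def:LH}. Indeed, the Galerkin approximations satisfy \eqref{eq:energy} with equality. They converge strongly in $L^2_tL^2(\Omega_c)$, hence by \eqref{eq:exterior} in $\UU^0\times\BB^0$ at almost every time along a subsequence. Solutions on consecutive intervals can be concatenated. Solving one period at a time gives solutions as in Theorem \ref{thm:main}(4).
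\end{remark}

\subsection{Strong stratification}
Let $U$ be a smooth divergence-free field, compactly supported in $\Omega_o$. We will force the velocity to be $U+w$ with $w$ toroidal. The next definition describes the resulting system. It allows for a small force $\cR\in L^\infty_t(\VV^1)'$, and for an energy $\cE$ that includes a thermal part.

\begin{definition}\label{def:reduced}
A reduced solution with data $(U,\cR)$ consists of $(w,B)\in L^2_t(\VV^1\times\BB^1)$, weakly continuous in $\VV^0\times\BB^0$, and a bounded function $\cE\ge\frac12\norm{(w,B)}^2$, such that for all $(v,A)\in\VV^1\times\BB^1$
\begin{align}
\tfrac{\mathrm d}{\mathrm dt}\ip{w,v}+a(w,v)+\ell(w,v)+\rho b(U+w,w,v)+\rho b(w,U,v)&=-\cf(v,B,B)+\ip{\cR,v},\label{eq:redw}\\
\tfrac{\mathrm d}{\mathrm dt}\ip{B,A}+d(B,A)&=\cf(U+w,B,A),\label{eq:redB}\\
\cE'+\cD(w,B)+\gamma_0\big(\cE-\tfrac12\norm{(w,B)}^2\big)&\le-\rho b(w,U,w)+\cf(U,B,B)+\ip{\cR,w}\label{eq:redE}
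\end{align}
in the sense of distributions in time. Here $\gamma_0>0$ is fixed so that $\kappa\norm{\nabla\phi}^2\ge\frac{\gamma_0}2\norm\phi^2$ on $\TT^1$.
\end{definition}

For large $N$, fix a smooth radial function $\bar\theta_N$ with $\bar\theta_N(R_o)=0$ and $0\le\bar\theta_N'\le N$, such that $\bar\theta_N'=0$ near $R_i$ and $\bar\theta_N'=N$ for $r\ge R_i+N^{-2}$.

\begin{proposition}\label{prop:realize}
Let $I\subset(0,T')$ be an open interval, let $U\in C_c^\infty(I\times\Omega_o)$ be divergence-free, and let $\eps_0>0$. There are $\cR$, supported in $I$ with $\norm{\cR}_{L^\infty_t(\VV^1)'}\le\eps_0$, and $U_N,\vartheta_N\in C_c^\infty(I\times\Omega_o)$ with the following property. Set
\[
f_N=N\,U_N\cdot\xh-\kappa\Delta\bar\theta_N .
\]
Let $(u_N,B_N,\theta_N)$ be Leray--Hopf solutions with sources $f_N+\widetilde f_N$, where $\widetilde f_N$ is bounded in $L^2(0,T';(\TT^1)')$. Define
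\[
u_N'=u_N-U_N,\qquad \Theta_N=\sqrt{g/N}\,(\theta_N-\theta^c-\bar\theta_N-\vartheta_N),\qquad \cE_N=\tfrac12\norm{(u_N',B_N)}^2+\tfrac\rho2\norm{\Theta_N}^2 .
\]
Suppose $\cE_N(s_N)$ is bounded for some admissible times $s_N\le t_0$. Then $\cE_N$ is bounded on $[s_N,T']$. Along a subsequence $N\to\infty$,
\[
(u_N',B_N)\to(w,B)\ \text{ in }L^2(t_0,T';\UU^0\times\BB^0),\qquad \cE_N\to\cE\ \text{ a.e.},\qquad B_N(t_0)\rightharpoonup B(t_0),
\]
where $(w,B,\cE)$ is a reduced solution on $(t_0,T')$ with data $(U,\cR)$. If $t_0=0$, then $\cE\le\limsup\cE_N(0)$ almost everywhere on $(0,\inf I)$.
\end{proposition}

The proof takes the rest of this section.

\subsubsection{Construction of the source}
Buoyancy exerts no toroidal force, so we use Reynolds stresses instead. For $\zeta=\curl\Lambda P$ with $P\in C_c^\infty(\Omega_o)$, define $Q(\zeta)\in(\VV^1)'$ by $\ip{Q(\zeta),v}=b(\zeta,v,\zeta)$.

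\begin{lemma}\label{lem:cone}
Finite sums of the functionals $Q(\zeta)$ are dense in $(\VV^1)'$.
\end{lemma}

\begin{proof}
These sums form a convex cone. If it is not dense, the Hahn--Banach theorem gives a nonzero $v\in\VV^1$ with $\int\zeta\cdot(D^Sv)\zeta\ge0$ for all such $\zeta$. Take $P=n^{-2}\phi(x)\cos(nk\cdot x)$. By \eqref{eq:poloidal},
\[
\zeta=-\phi\cos(nk\cdot x)\,p_k+O(1/n),\qquad p_k=|k|^2x-(x\cdot k)k .
\]
Letting $n\to\infty$ and varying $\phi$, we get $p_k\cdot(D^Sv)p_k\ge0$ for almost every $x$ and all $k$. As $k$ varies, $p_k$ spans every line that is not orthogonal to $x$. Thus $D^Sv\ge0$. Its trace is zero, so $D^Sv=0$ and $v=0$, a contradiction.
\end{proof}

Let $R(U)$ be the functional $v\mapsto\ip{\partial_tU,v}+a(U,v)+\ell(U,v)+\rho b(U,U,v)$. By Lemma \ref{lem:cone} and a partition of unity in time, there are finitely many $k_j\in C_c^\infty(I)$ and $\zeta_j=\curl\Lambda P_j$ such that
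\[
\cR:=\rho\sum_jk_j^2\,Q(\zeta_j)-R(U)
\]
has norm at most $\eps_0$ in $(\VV^1)'$ at all times. Put
\[
P^N=\sqrt2\sum_jk_j(t)\sin(jN^{1/5}t)P_j,\qquad \zeta^N=\curl\Lambda P^N,\qquad U_N=U+\zeta^N,\qquad \vartheta_N=g^{-1}r\,\Delta\partial_tP^N .
\]
By \eqref{eq:poloidal}, $\partial_t\zeta^N-g\vartheta_N\xh$ is a gradient. The fields $\zeta^N$ are bounded with all their spatial derivatives and tend weakly to zero, while $\zeta^N\otimes\zeta^N\rightharpoonup\sum k_j^2\zeta_j\otimes\zeta_j$. Therefore the force
\[
\cR_N:=-R(U_N)+\rho g(\theta^c+\bar\theta_N+\vartheta_N)\xh ,
\]
taken modulo gradients, is bounded in $L^\infty_tL^2$. Its restriction to $\VV^1$ converges weakly to $\cR$.

\subsubsection{Energy estimate}
We drop the index on the solution and write $\varpi=\sqrt{gN}$. The equations become
\begin{gather}
\tfrac{\mathrm d}{\mathrm dt}\ip{u',v}+a(u',v)+\ell(u',v)+\rho b(u,u',v)+\rho b(u',U_N,v)=-\cf(v,B,B)+\rho\varpi\textstyle\int\Theta v_r+\ip{\cR_N,v},\label{eq:uprime}\\
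\partial_t\Theta+u\cdot\nabla\Theta-\kappa\Delta\Theta+\varpi u_r'=G_N\quad\text{in }(\TT^1)' .\label{eq:Theta}
\end{gather}
The term $G_N$ has two parts. The first is $\sqrt{g/N}$ times the contributions of $\widetilde f_N$, $f_b$, $\theta^c$ and $\vartheta_N$, of which the largest is $\partial_t\vartheta_N=O(N^{2/5})$. The second is $\varpi(1-\bar\theta_N'/N)u_r'$. It is supported in a layer of width $N^{-2}$, so its $L^2$ norm is at most $C\varpi N^{-1}\norm{u'}_{H^1}$. Thus
\[
\norm{G_N}_{(\TT^1)'}\le CN^{-1/10}\big(1+\norm{u'}_{H^1}+\norm{\widetilde f_N}_{(\TT^1)'}\big).
\]
Combine \eqref{eq:energy}, the momentum equation tested with $U_N$, and the energy identity for \eqref{eq:Theta}. The terms containing $\varpi$ cancel. From every admissible time we obtain the integrated form of
\begin{equation}\label{eq:EN}
\cE_N'+\cD(u',B)+\rho\kappa\norm{\nabla\Theta}^2\le-\rho b(u',U_N,u')+\cf(U_N,B,B)+\ip{\cR_N,u'}+\rho\ip{G_N,\Theta}.
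\end{equation}
By \eqref{eq:lorentz} and Gr\"onwall's inequality, $(u',B,\Theta)$ is bounded in $L^\infty_tL^2\cap L^2_tH^1$ on $[s_N,T']$, uniformly in $N$.

\subsubsection{Damping of gravity waves}
\begin{lemma}\label{lem:waves}
The poloidal part of $u_N'$ tends to zero in $L^2((t_0,T')\times\Omega_o)$.
\end{lemma}

\begin{proof}
By the $L^2_tH^1$ bound, the degrees above $l_0$ contribute $O(1/l_0)$. So it suffices to treat one spherical harmonic $Y$ of degree $l\ge1$. Let $q(t,r)$ and $\Theta_Y(t,r)$ be the coefficients of $Y$ in $x\cdot u'$ and in $\Theta$.

Since $\tdiv u'=0$, the derivative $\partial_r(rq)$ is a multiple of $r\int_{S^2}u'\cdot\nabla_SY$. This integral vanishes on both walls, because the velocity there is a rigid rotation. Hence $q$ is bounded in $L^2_tH^2_0(R_i,R_o)$. Here we have used the no-slip condition.

Let $D_l=\partial_r^2+2r^{-1}\partial_r-l(l+1)r^{-2}$. Test \eqref{eq:uprime} with $\curl\Lambda(\phi(r)Y)$ and \eqref{eq:Theta} with $\phi(r)Y$. This gives
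\[
\partial_tD_lq+\varpi\,l(l+1)\,\Theta_Y/r=F,\qquad\partial_t\Theta_Y+\varpi\,q/r=G,
\]
with $F$ and $G$ bounded in $L^2_tH^{-3}(R_i,R_o)$. Multiply $q$ and $\Theta_Y$ by a cutoff in $C_c^\infty(t_0,T')$, which preserves these bounds. Take the Fourier transform in time, with frequency $\omega$, and eliminate $\widehat\Theta_Y$:
\[
\big(\omega^2D_l+\varpi^2l(l+1)r^{-2}\big)\widehat q=\varpi\,l(l+1)\,\widehat G/r-i\omega\widehat F .
\]
Divide by $\omega^2+\varpi^2$. The right side is then $O(1/\varpi)$ in $L^2_\omega H^{-3}$. The left side is $M_s\widehat q$ for some $s\in[0,1]$, where $M_s=sD_l+(1-s)l(l+1)r^{-2}$.

Each $M_s$ is injective on $H^2_0$. This is clear for $s=0$, and for $s>0$ it is uniqueness for an ordinary differential equation with zero Cauchy data. Lemma \ref{lem:ehrling} gives, for every $\eta'>0$,
\[
\norm{\widehat q}_{L^2_\omega H^1}\le\eta'\norm{\widehat q}_{L^2_\omega H^2}+C_{\eta'}/\varpi .
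\]
So $q\to0$ in $L^2_tH^1$ locally in time, and this norm controls the poloidal field. The $L^\infty_tL^2$ bound handles the ends of the time interval.
\end{proof}

\subsubsection{Convergence to a reduced solution}
For $v\in\VV^1$, the term with $\varpi$ in \eqref{eq:uprime} vanishes. Hence the time derivatives of $B_N$ and of the toroidal part of $u_N'$ are bounded in $L^{4/3}_t$, with values in $(\BB^1)'$ and $(\VV^1)'$. The Aubin--Lions lemma and Lemma \ref{lem:waves} give the stated convergence of $(u_N',B_N)$. Each term containing $\zeta^N$ or $\cR_N$ is a product of a weakly convergent and a strongly convergent factor, so \eqref{eq:redw} and \eqref{eq:redB} hold in the limit.

By \eqref{eq:EN}, $\cE_N$ agrees almost everywhere with a function of uniformly bounded variation. So a subsequence converges almost everywhere to some $\cE$, and $\frac\rho2\norm{\Theta_N}^2\to\cE-\frac12\norm{(w,B)}^2$. The last term of \eqref{eq:EN} tends to zero in $L^1_t$. Lower semicontinuity of $\cD$ now gives \eqref{eq:redE}. Finally, on $(0,\inf I)$ the whole right side of \eqref{eq:EN} tends to zero in $L^1_t$, which gives the last assertion. This proves Proposition \ref{prop:realize}.\qed

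\section{The dynamo cycle}\label{sec:cycle}

We store a vector $y\in\R^3$ in the poloidal field. Fix open intervals $I_1,I_2$ with disjoint closures in $(R_i,R_o)$. Choose radial functions $P_1,P_2$, smooth on $[R_i,R_o]$, as follows.
\begin{itemize}
\item Both vanish for $r\le R_i$ and near $R_i$. Each $P_j$ equals $1$ on $I_j$ and $0$ on the other interval.
\item $P_2$ vanishes near $R_o$ and beyond it.
\item $P_1=2r^{-2}$ for $r>R_o$. Just below $R_o$, it is the combination of $r$ and $r^{-2}$ for which $P_1$ and $\mu^{-1}(rP_1)'$ are continuous.
\end{itemize}
Then $\cA_P(P_j\xh_3)$ is smooth and compactly supported in $\Omega_o$. With $\mathbf P=P_1e_2-P_2e_1$, set
\[
\Psi_y=(y\times\mathbf P)\cdot\xh=\Psi_y^{\rm ax}-y_3(P_1\xh_1+P_2\xh_2),\qquad \Psi_y^{\rm ax}=(y_1P_1+y_2P_2)\,\xh_3 .
\]
Let $\mathsf B_y$ be the poloidal field with $x\cdot\mathsf B_y=\Psi_y$. In $\Omega_e$ it equals $y_1D$ plus $y_3$ times a fixed equatorial dipole. Thus $y_1$ is the axial dipole, $y_2$ is a field hidden inside the core, and $y_3$ is an error that we keep small.

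For $\alpha,\beta>0$, let
\[
F(z)=z+\alpha(z-z^3),\qquad \mathsf F_\pm(y)=\big(F(y_1)\pm\beta\sqrt\alpha\,y_2,\ F(y_2),\ 0\big).
\]

\begin{proposition}\label{prop:cycle}
Let $\cK\subset\R^3$ be compact, and let $\eta_0>0$ and $C_0\ge1$. There are $\delta\in(0,\eta_0)$, $\tau>0$, $T>3$ and $K$ with $C_0(\tau+K^{-1})\le\delta^2$, and divergence-free fields $U_\pm\in C_c^\infty((2\tau,T)\times\Omega_o)$, with the following property. Consider a reduced solution on $(\tau,T+2\tau)$ with data $(U_\pm,\cR)$, where $\norm\cR_{L^\infty_t(\VV^1)'}\le1/K$. Suppose that for some $y\in\cK$
\begin{equation}\label{eq:in}
\int_\tau^{2\tau}\big(\cE+\norm{K\psi-\Psi_y}^2\big)\dd t\le\tau\delta^2 .
\end{equation}
Then there is $y'$ with $|y'-\mathsf F_\pm(y)|\le\eta_0$ such that
\begin{equation}\label{eq:out}
\int_T^{T+2\tau}\big(\cE+\norm{K\psi-\Psi_{y'}}^2\big)\dd t\le\frac{\tau\delta^2}2,\qquad \int_{2\tau}^{T+2\tau}\norm{KB-\mathsf B_{y'}}_{L^2(\Omega_e)}\dd t\le\eta_0T .
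\end{equation}
\end{proposition}

\subsection{Response of the toroidal field}
Fix $\Gamma\in C_c^\infty(I_1\cup I_2)$, not identically zero on either interval, and let $Z=\xh_3^2-\frac13$. Define
\[
\chi_0(t)=e^{-t\cA_T}\Big[-\frac{\Gamma'}{2\mu_o}(y_1P_1+y_2P_2)Z\Big]=c_y(t,r)\,Z,\qquad c_y=y_1c_1+y_2c_2 .
\]
The initial values of $c_1$ and $c_2$ are supported in $I_1$ and $I_2$ respectively. We write $B_j=\mu\Lambda\chi_j$ for $j=0,1,2$. Since $\Lambda Z=-2\xh_3\,e_3\times\xh$,
\begin{equation}\label{eq:B0}
B_0(0)=\Gamma'\,\Psi_y^{\rm ax}\,e_3\times\xh .
\end{equation}

Let $Y_l=P_l^1(\xh_3)e^{i\varphi}$ be the spherical harmonic of degree $l$ and order one. We stir this field with the toroidal flows
\[
v_1=\Lambda\re(S_1Y_4),\qquad v_2=\Lambda\re(S_2Y_2),\qquad S_1,S_2\in C_c^\infty((0,1)\times(R_i,R_o);\mathbb C).
\]
Define $\chi_1$, $w_1$ and $\chi_2$ in turn, with zero initial values, by
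\begin{equation}\label{eq:chain}
\begin{aligned}
(\partial_t+\cA_T)\chi_1&=-v_1\cdot\nabla\chi_0,\\
\ip{\partial_tw_1,v}+a(w_1,v)+\ell(w_1,v)&=-\cf(v,B_0,B_1)-\cf(v,B_1,B_0)\qquad(v\in\VV^1),\\
(\partial_t+\cA_T)\chi_2&=-(w_1+v_2)\cdot\nabla\chi_0 .
\end{aligned}
\end{equation}
By \eqref{eq:ctor} and $\Delta_SZ=-6Z$, the right side of the second equation is $-\int\mu(v\cdot\nabla\chi_0)(\Delta_S+6)\chi_1$. We also have
\begin{equation}\label{eq:selection}
\{G,c_yZ\}=\frac{2c_y}{r}\,\xh_3\,\partial_\varphi G,\qquad \xh_3Y_l=\frac{l\,Y_{l+1}+(l+1)Y_{l-1}}{2l+1}\quad(l\ge2).
\end{equation}
The Coriolis form preserves degree and order, because $\int(e_3\times\Lambda G)\cdot\Lambda G'=-\int G'\partial_\varphi G$ on each sphere. So $\chi_1$ has degrees $3$ and $5$. The field $w_1$ has degrees $2$, $4$ and $6$, and vanishes in $\Omega_i$. All three unknowns have order one.

For a function with finitely many degrees, the $H^1$ norm controls the function and its angular derivatives in $L^\infty(\Omega_o)$. Linear parabolic theory therefore shows that $\chi_0,\chi_1,\chi_2,w_1$ have time derivatives in $L^2_tL^2$ and that, uniformly for $y\in\cK$,
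\begin{equation}\label{eq:decay}
\norm{w_1}_{H^1}+e^{\lambda t}\norm{\chi_0}_{H^1}+e^{\lambda t}\norm{\chi_1}_{H^1}+\norm{e^{\lambda t}\chi_2-\mathsf G(y)\cdot\Phi}_{H^1}\le Ce^{-\gamma t},
\end{equation}
where
\[
\mathsf G_j(y)=-\int_0^\infty e^{\lambda t}\int_{\Omega_c}\mu\,\Phi_j\,(w_1+v_2)\cdot\nabla\chi_0\dd x\dd t .
\]

\begin{lemma}\label{lem:response}
For either sign, $S_1$ and $S_2$ can be chosen so that $|\mathsf G-\mathsf F_\pm|\le\eta_0/2$ on $\cK$.
\end{lemma}

\begin{proof}
Let $\re(X_yY_3)$ be the part of $\chi_1$ of degree $3$, and let $\Lambda\re(W_yY_2)$ be the part of $w_1$ of degree $2$. By \eqref{eq:selection}, there are nonzero complex constants $z_1,z_2,z_3$ such that
\begin{gather*}
(\partial_t+\mathcal L_3)X_y=z_1c_yS_1/r,\qquad(\partial_t+\mathcal L_2)W_y=z_2c_yX_y/r,\\
\mathsf G_1-i\mathsf G_2=z_3\int_0^\infty\!\!\int_{R_i}^{R_o}e^{\lambda t}c_y\,(W_y+S_2)\,\Phi\,r\dd r\dd t,\qquad\mathsf G_3=0 .
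\end{gather*}
Here $\mathcal L_3$ is $\cA_T$ in degree $3$. The operator $\mathcal L_2$ is $-\nu D_2$ plus an imaginary constant, with Dirichlet conditions on $(R_i,R_o)$.

The functions $c_1$ and $c_2$ are linearly independent on $(0,1)\times(R_i,R_o)$. So $S_2$ can be chosen to contribute any real-linear function of $(y_1,y_2)$. The contribution of $S_1$ is a complex cubic form in $(y_1,y_2)$ that depends complex-linearly on $S_1$. It remains to show that $y_1^3$ and $y_2^3$ are limits of such forms. We treat $y_1^3$; the other case is the same.

Take an interval $I'\Subset I_1$ on whose closure $c_1(0,\cdot)\ne0$. On $I_1$, both $c_1$ and $c_2$ solve a heat equation and are smooth up to $t=0$. Since $c_2(0,\cdot)=0$ there, $c_2=O(t^n)$ on $I'$ for every $n$. Fix a nonzero $W\ge0$ in $C_c^\infty((0,1)\times I')$. For small $t_1$, set
\[
W^\sharp(t,r)=W(t/t_1,r),\qquad X^\sharp=\frac{r(\partial_t+\mathcal L_2)W^\sharp}{z_2c_1},\qquad S_1=\frac{r(\partial_t+\mathcal L_3)X^\sharp}{z_1c_1}.
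\]
These functions are $O(t_1^{-2})$ and supported in $(0,t_1)\times I'$. So their products with $c_2$ are $O(t_1^n)$ for every $n$. Solving the two equations, we find $X_y=y_1X^\sharp+O(t_1^n)$ and then $W_y=y_1^2W^\sharp+O(t_1^n)$, in $L^2_tL^2$. Since $e^{\lambda t}c_y$ decays exponentially, the cubic form equals
\[
y_1^3\,z_3\iint e^{\lambda t}c_1W^\sharp\Phi\,r\dd r\dd t+O(t_1^n).
\]
The coefficient of $y_1^3$ has modulus at least $\gamma t_1$. Divide by it and let $t_1\to0$.
\end{proof}

\subsection{The velocity field}
Fix $S_1,S_2$ as in Lemma \ref{lem:response}, and suppress the sign. We choose four more parameters in this order: $\eps$ small, $\tau$ small, $T$ large and $K$ large. They are the same for both signs. Set $\delta=\eps^7$. We require that $C_0\tau\le\delta^2/2$ and that $v_1,v_2$ vanish for $t\le3\tau$. From now on $C$ and $\gamma$ are independent of all four parameters. The constant $C_\eps$ may depend on $\eps$, and $C_T$ may depend on $\eps$, $\tau$ and $T$.

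Let $\varrho(t)$ increase smoothly from $0$ to $1$, with $\dot\varrho\in C_c^\infty(2\tau,3\tau)$ positive on an interval and zero elsewhere. Let $k\in C_c^\infty(1,T)$ satisfy $0\le k\le1$ and $k=1$ on $[2,T-\tau]$. Write $\cA_P(\mathbf P\cdot\xh)=\mathbf H(r)\cdot\xh$, and put
\[
h_0=\frac{r\,\mathbf H(r)\cdot\xh}{\mu_o\Phi(r)}\in C_c^\infty(\Omega_o),\qquad h=\eps^{-6}e^{\lambda t}k(t)\,h_0 .
\]
Since $\{y\cdot\xh,z\cdot\xh\}=(y\times z)\cdot\xh/r$, we have
\begin{equation}\label{eq:pickup}
\mu_o\{y\cdot\Phi,h_0\}=\cA_P\Psi_y\qquad(y\in\R^3).
\end{equation}
The velocity consists of a twist, a stirring and a weak poloidal flow, which act one after another:
\[
U=\eps K\dot\varrho(t)\,\Gamma(r)\,e_3\times x+v_*-\frac1{2K}\curl\Lambda h,\qquad v_*=\eps^3v_1+\eps^5v_2 .
\]
By \eqref{eq:poloidal}, $x\cdot U=h/K$. So by \eqref{eq:psi}, the function $\widetilde\psi=K\psi$ satisfies
\begin{equation}\label{eq:psitilde}
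\partial_t\widetilde\psi+(U+w)\cdot\nabla\widetilde\psi+\cA_P\widetilde\psi=B\cdot\nabla h .
\end{equation}

\subsection{Stability}
We compare a reduced solution satisfying \eqref{eq:in} with
\[
w_a=\eps^5w_1,\qquad B_a=\mu\Lambda\chi_a,\qquad\chi_a=\eps\varrho\chi_0+\eps^4\chi_1+\eps^6\chi_2 .
\]
Let $\widetilde w=w-w_a$ and $\widetilde B=B-B_a$, and define the relative energy
\[
\widetilde\cE=\tfrac12\norm{(\widetilde w,\widetilde B)}^2+\big(\cE-\tfrac12\norm{(w,B)}^2\big).
\]
By \eqref{eq:in}, there is a Lebesgue point $s\in(\tau,2\tau)$ of $\cE$ at which $\cE(s)+\norm{\widetilde\psi(s)-\Psi_y}^2\le\delta^2$.

\begin{lemma}\label{lem:stability}
If $K$ is large, then $\widetilde\cE^{1/2}\le C\eps^7e^{-\gamma t}$ for almost every $t\in(s,T+2\tau)$.
\end{lemma}

\begin{proof}
The pair $(w_a,B_a)$ is bounded in $H^1$ and has time derivative in $L^2_tL^2$, so it can be used to test \eqref{eq:redw} and \eqref{eq:redB}. Write $u_a=U+w_a$. Subtracting the cross terms from \eqref{eq:redE} gives
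\begin{multline}\label{eq:relative}
\widetilde\cE'+\cD(\widetilde w,\widetilde B)+\gamma_0\big(\cE-\tfrac12\norm{(w,B)}^2\big)\\
\le-\rho b(\widetilde w,u_a,\widetilde w)+\cf(u_a,\widetilde B,\widetilde B)-\cf(\widetilde w,\widetilde B,B_a)+\ip{\cR,\widetilde w}-\ip{\mathrm{Res},(\widetilde w,\widetilde B)} .
\end{multline}
Here $\mathrm{Res}$ is the error made by $(w_a,B_a)$ in \eqref{eq:redw} and \eqref{eq:redB} with $\cR=0$.

Apart from the twist, $u_a$ and $B_a$ have $H^1$ norm at most $C\eps$ once $K$ is large. By \eqref{eq:lorentz} and $H^1\subset L^4$, their trilinear terms are absorbed by $\cD$.

For $t>3\tau$, the equations \eqref{eq:chain} cancel all terms of $\mathrm{Res}$ up to order $\eps^6$. Here we use that $\cf(v,B_0,B_0)=0$ for $v\in\VV^1$, by \eqref{eq:ctor}. The remaining terms are products of two $H^1$ functions, or contain the factor $1/K$. By \eqref{eq:decay}, the norm of $\mathrm{Res}$ in $(\VV^1\times\BB^1)'$ is at most $C\eps^7e^{-\gamma t}+C_T/K$.

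For $t<3\tau$ we have $w_a=0$, and $U$ is parallel to $B_a$. So $\mathrm{Res}$ consists only of the magnetic term $\eps\dot\varrho B_0$. For any field $X$,
\[
(X\cdot\nabla U)\cdot X=\eps K\dot\varrho\,\Gamma'X_r\,(e_3\times x)\cdot X .
\]
This vanishes for $X=\widetilde w$, since $\widetilde w_r=0$. For $X=\widetilde B$, we have $K\widetilde B_r=\widetilde\psi/r$. By \eqref{eq:B0} and $\norm{B_0(t)-B_0(0)}\le Ct$,
\[
\big|\cf(U,\widetilde B,\widetilde B)-\eps\dot\varrho\ip{B_0,\widetilde B}\big|\le C\eps\dot\varrho\,\big(E+\tau\big)\widetilde\cE^{1/2},\qquad E:=\norm{\Gamma'(\widetilde\psi-\Psi_y^{\rm ax})} .
\]
Altogether,
\begin{equation}\label{eq:gronwall}
\widetilde\cE'+\gamma\widetilde\cE+\tfrac12\cD(\widetilde w,\widetilde B)\le C\eps\dot\varrho\,(E+\tau)\,\widetilde\cE^{1/2}+C\eps^{14}e^{-\gamma t}+C_TK^{-2}.
\end{equation}
Since $\widetilde\cE(s)\le\eps^{14}$ and $\tau\le\delta^2$, the lemma will follow from
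\begin{equation}\label{eq:twist}
\int\dot\varrho\,E\dd t\le C\delta\qquad\text{for large }K .
\end{equation}

On $(s,3\tau)$, equation \eqref{eq:psitilde} has no source, so $\widetilde\psi$ is bounded by $C$ in $L^\infty_tL^2\cap L^2_tH^1$. Then \eqref{eq:gronwall} gives $\norm w\le C$ there. Let $\psi^\flat$ solve \eqref{eq:psitilde} on $(s,3\tau)$ with $w=0$ and $\psi^\flat(s)=\Psi_y$. It has degree one, because the twist rotates each sphere rigidly. In $\Omega_i$ the field $w$ is a rigid rotation, and in $\Omega_o$ the $H^1$ norm controls the $L^2$ norm on every sphere. Therefore
\[
\Big|\int\sigma\,(w\cdot\nabla\psi^\flat)\,\phi\Big|\le C\norm w\,\norm{\psi^\flat}\,\norm\phi_{H^1}.
\]
The energy identity for $\widetilde\psi-\psi^\flat$ now gives $\norm{\widetilde\psi-\psi^\flat}\le\delta+C\sqrt\tau$. The axisymmetric part of $\psi^\flat$ is unaffected by the twist and equals $\Psi^{\rm ax}_y+O(\tau)$.

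The remaining part of $\psi^\flat$ is $\re(p(t,r)Y_1)$. We show that $\int\dot\varrho\norm{\Gamma'p}\dd t\to0$ as $K\to\infty$. Use $\varrho\in(0,1)$ as the time variable, and multiply $p$ by a cutoff in $C_c^\infty(0,1)$. On $(R_i,R_o)$, the result is bounded in $L^2_\varrho H^1$, and $(\partial_\varrho+i\eps K\Gamma)p$ is bounded in $L^2_\varrho H^{-1}$, uniformly in $K$ and $s$. Take the Fourier transform in $\varrho$, with frequency $\omega$, and divide by $(\omega^2+\eps^2K^2)^{1/2}$. We find that $(s_1+s_2\Gamma)\widehat p\to0$ in $L^2_\omega H^{-1}$, where $(s_1,s_2)$ lies on the unit circle.

If $q\in H^1$ and $(s_1+s_2\Gamma)q=0$, then $\Gamma$ is constant on the open set $\{q\ne0\}$, so $\Gamma'q=0$. Lemma \ref{lem:ehrling} gives $\Gamma'\widehat p\to0$ in $L^2$. The $L^\infty_tL^2$ bound removes the cutoff. This proves \eqref{eq:twist}.
\end{proof}

\subsection{Regeneration of the dipole}
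\begin{proof}[Proof of Proposition \ref{prop:cycle}]
It suffices to take any sequence of reduced solutions satisfying the hypotheses, with $K\to\infty$, and to verify the conclusions along a subsequence. We may assume that the vectors $y$ converge, and we call the limit $y$.

By \eqref{eq:gronwall} and \eqref{eq:psitilde}, $(w,B,\widetilde\psi)$ is bounded in $L^\infty_tL^2\cap L^2_tH^1$ on $(2\tau,T+2\tau)$. In particular, the poloidal part of $B$ is $O(1/K)$ in $L^2_tL^2$. On $(3\tau,T+2\tau)$ the field $U$ converges to $v_*$. By the Aubin--Lions lemma, a subsequence of $(w,B,\widetilde\psi)$ converges there in $L^2_tL^2$, and the traces of $\widetilde\psi$ converge in $L^2_tL^2(\partial\Omega_c)$. The limit, denoted by the same letters, has $B=\mu\Lambda\chi$ and satisfies
\begin{equation}\label{eq:limit}
\partial_t\chi+(v_*+w)\cdot\nabla\chi+\cA_T\chi=0,\qquad\partial_t\widetilde\psi+(v_*+w)\cdot\nabla\widetilde\psi+\cA_P\widetilde\psi=\mu_o\{\chi,h\}.
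\end{equation}
By Lemma \ref{lem:stability}, $\norm{w-w_a}+\norm{\chi-\chi_a}\le C\eps^7e^{-\gamma t}$.

\emph{Step 1: the slowest toroidal mode records $\mathsf G(y)$.}
The difference $\chi-\chi_a$ solves the first equation of \eqref{eq:limit} with source
\[
-(w-w_a)\cdot\nabla\chi_a-(v_*+w_a)\cdot\nabla(\eps^4\chi_1+\eps^6\chi_2).
\]
By \eqref{eq:decay}, this has $L^2$ norm at most $C\eps^7e^{-(\lambda+\gamma)t}$. The energy identity gives the sharp rate
\[
\norm{\chi-\chi_a}\le C\eps^7e^{-\lambda t}.
\]
Let $\mathsf y_j(t)=\eps^{-6}e^{\lambda t}\int\mu\chi\Phi_j$, and define $y'=\mathsf y(T)$. Since $\chi_0$ and $\chi_1$ have no part of degree one, \eqref{eq:decay} gives $|y'-\mathsf G(y)|\le C\eps+Ce^{-\gamma T}$. So $|y'-\mathsf F_\pm(y)|\le\frac34\eta_0$ for small $\eps$ and large $T$.

\emph{Step 2: the other modes are filtered out.}
For $t\ge1$ we have $v_*=0$, $\norm w\le Ce^{-\gamma t}$ and $\norm\chi\le Ce^{-\lambda t}$. Hence
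\[
|\mathsf y_j'(t)|=\eps^{-6}e^{\lambda t}\Big|\int\mu\,\chi\,w\cdot\nabla\Phi_j\Big|\le C_\eps e^{-\gamma t}.
\]
The function $\chi^\perp=\chi-\eps^6e^{-\lambda t}\mathsf y\cdot\Phi$ is orthogonal to the $\Phi_j$. It solves the first equation of \eqref{eq:limit} with a source of $L^2$ norm at most $C_\eps e^{-(\lambda+\gamma)t}$. The energy identity and the spectral gap give $\norm{\chi^\perp}\le C_\eps e^{-(\lambda+\gamma)t}$. Therefore
\begin{equation}\label{eq:filter}
\norm{\eps^{-6}e^{\lambda t}\chi-y'\cdot\Phi}\le C_\eps e^{-\gamma t}\qquad(1\le t\le T).
\end{equation}

\emph{Step 3: the poloidal field relaxes to $\Psi_{y'}$.}
By \eqref{eq:pickup}, the function $z=\widetilde\psi-\Psi_{y'}$ satisfies, for $t\ge1$,
\[
\partial_tz+w\cdot\nabla z+\cA_Pz=-w\cdot\nabla\Psi_{y'}+k\,\mu_o\{\eps^{-6}e^{\lambda t}\chi-y'\cdot\Phi,h_0\}-(1-k)\cA_P\Psi_{y'} .
\]
By \eqref{eq:filter}, the first two terms on the right are at most $C_\eps e^{-\gamma t}$ in $(H^1)'$. The third is bounded by $C$ in $L^2$ and vanishes on $[2,T-\tau]$. For $t\le1$, the equation for $\widetilde\psi$ has no source. The energy identity gives
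\begin{equation}\label{eq:z}
\sup_{[T,T+2\tau]}\norm z\le C_\eps e^{-\gamma T}+C\tau,\qquad\int_{3\tau}^{T+2\tau}\norm z_{H^1}^2\dd t\le C_\eps .
\end{equation}

\emph{Step 4: conclusion.}
Before passing to the limit, Lemma \ref{lem:stability} and \eqref{eq:decay} give $\cE\le Ce^{-\gamma T}$ on $(T,T+2\tau)$. Recall that $\tau\le\delta^2$. For small $\eps$ and large $T$, this bound and \eqref{eq:z} show that the first integral in \eqref{eq:out} has upper limit at most $\tau\delta^2/4$ along our subsequence.

By \eqref{eq:exterior}, the second integrand in \eqref{eq:out} is at most $C\norm{K\psi-\Psi_{y'}}_{L^2(\partial\Omega_c)}$. The interval $(2\tau,3\tau)$ contributes at most $C$. By \eqref{eq:z} and the convergence of traces, the rest contributes at most $C_\eps\sqrt T$ in the limit. The total is below $\eta_0T/2$ for large $T$. So the conclusions hold for all large $K$ in the subsequence.
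\end{proof}

\section{Reversals}\label{sec:reversals}

\subsection{The law of the dipole}
We now return to the full system and prove the precise form of \eqref{eq:langevin}.

\begin{theorem}\label{thm:langevin}
Fix the physical constants, the boundary data and $M$. Let $0<\alpha\le10^{-3}$, $0<\beta\le1$ and $\eta>0$. There exist $T,K,c,C,f_\pm$ and $\mathcal O$ as in Theorem \ref{thm:main} such that, for every source \eqref{eq:source}, every Leray--Hopf solution with data in $\mathcal O$ satisfies statements {\rm(1)} and {\rm(2)} of that theorem. Moreover, $m_1>\frac12$, $|m_n|\le3\alpha^{-1/6}$ for $n\ge1$, and
\begin{equation}\label{eq:recursion}
\big|m_n-F(m_{n-1})-\beta\sqrt\alpha\,\xi_n\big|\le\eta\qquad(n\ge2).
\end{equation}
\end{theorem}

\begin{proof}
For a small $\eta_1\le1/10$, let
\[
\cK=\{|y_1|\le2\alpha^{-1/6},\ |y_2-1|\le\eta_1,\ |y_3|\le\eta_1\},\qquad\eta_0=\alpha\eta_1/2 .
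\]
The map $F$ is increasing on $|z|\le3\alpha^{-1/6}$. It moves the points $\pm2\alpha^{-1/6}$ toward zero by at least $6\sqrt\alpha$. It also satisfies $|F(z)-1|\le(1-\alpha)|z-1|$ for $|z-1|\le1/10$. Hence the $2\eta_0$-neighborhood of $\mathsf F_\pm(\cK)$ lies in $\cK$.

Apply Proposition \ref{prop:cycle} with a large $C_0$. Then apply Proposition \ref{prop:realize} to $U_\pm$, with $I=(2\tau,T)$, $T'=T+2\tau$ and $\eps_0=1/K$. We take $f_\pm$ to be the resulting sources, for a large $N$ to be fixed. Both equal $-\kappa\Delta\bar\theta_N$ on $[0,2\tau]$ and near $T$. On each interval $(nT,nT+2\tau)$, the formula for $\cE_N$ does not involve $U_N$ or $\vartheta_N$, so it does not depend on $\xi$. We say that a Leray--Hopf solution is \emph{in state $y$ at step $n$} if
\begin{equation}\label{eq:state}
\int_{nT}^{nT+2\tau}\big(\cE_N+\norm{K\psi-\Psi_y}^2\big)\dd t\le\tau\delta^2 .
\end{equation}

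\emph{Induction step.}
We claim the following for large $N$. A solution in state $y\in\cK$ at step $n$ is in some state $y'$ at step $n+1$, with
\begin{equation}\label{eq:step}
|y'-\mathsf F_{\xi_n}(y)|\le2\eta_0,\qquad\int_{nT+2\tau}^{(n+1)T+2\tau}\norm{KB-\mathsf B_{y'}}_{L^2(\Omega_e)}\dd t\le2\eta_0T .
\end{equation}
Otherwise there are counterexamples with $N\to\infty$. Shift time so that $n=0$, and pass to a subsequence on which the sign is constant and $y_N\to y$. By \eqref{eq:state}, there are admissible times $s_N\in(0,\tau)$ with $\cE_N(s_N)\le\delta^2$. Proposition \ref{prop:realize}, with $t_0=\tau$, gives a limiting reduced solution that satisfies \eqref{eq:in}. Proposition \ref{prop:cycle} provides $y'$ satisfying \eqref{eq:out}. The integrals in \eqref{eq:out} are the limits of the corresponding integrals for our sequence. So this $y'$ works for large $N$, a contradiction.

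\emph{Initial step.}
Let $y^0=(1,1,0)$. Let $\mathcal O$ be the ball of radius $1/N$ in $\UU^0\times\BB^0\times L^2(\Omega_o)$ centered at $(0,K^{-1}\mathsf B_{y^0},\theta^c+\bar\theta_N)$. We claim that, for large $N$, every solution with data in $\mathcal O$ is in state $y^0$ at step $0$.

For a sequence of counterexamples, apply Proposition \ref{prop:realize} with $t_0=0$. On $(0,2\tau)$ the limit has $\cE\le CK^{-2}$. Also $K\psi$ solves \eqref{eq:psitilde} there, with $U=0$, $h=0$ and initial value $\Psi_{y^0}$. The energy identity gives $\norm{K\psi-\Psi_{y^0}}\le C\tau$. These constants are absolute, so for large $C_0$ the limit satisfies \eqref{eq:state} with strict inequality. This is a contradiction.

\emph{Conclusion.}
Fix $N$ so that both claims hold. Every solution with data in $\mathcal O$ passes through states $y^n\in\cK$, $n\ge0$, which are related by \eqref{eq:step}. Since $y_2^n\ge9/10$, the norm $\norm{\Psi_{y^n}}$ is bounded below. As $\delta$ is small, \eqref{eq:state} gives the lower bound in (1). The upper bound follows from \eqref{eq:state} and \eqref{eq:EN}.

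For $n\ge1$, apply \eqref{eq:step} at steps $n-1$ and $n$. Since $\tau\le\eta_0$ and $|y^{n+1}_3|\le\eta_1$,
\[
\frac1T\int_{nT}^{(n+1)T}\norm{KB-y_1^{n+1}D}_{L^2(\Omega_e)}\dd t\le C_\alpha\eta_1,
\]
where $C_\alpha$ is independent of $\eta_1$. In particular $|m_n-y_1^{n+1}|\le C_\alpha\eta_1$. Statement (2), the bounds on $m_n$ and \eqref{eq:recursion} now follow from \eqref{eq:step} and $|y_2^n-1|\le\eta_1$, provided $\eta_1$ was chosen small enough.
\end{proof}

\subsection{Polarity intervals}
As $\alpha\to0$, the recursion \eqref{eq:recursion} approximates the diffusion
\[
\mathrm dX=(X-X^3)\dd t+\beta\dd W .
\]
Let $\varsigma$ be the first time at which $X$ reaches $-\frac12$, and let $t_\beta=\mathbb E_{1/2}\varsigma$. The next lemma is an instance of the classical exponential exit law (see \cite{Day}). We include the short one-dimensional proof.

\begin{lemma}\label{lem:kramers}
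As $\beta\to0$, we have $t_\beta\to\infty$, and the law of $\varsigma/t_\beta$ for $X_0=\frac12$ converges to the exponential law of mean one.
\end{lemma}

\begin{proof}
Let $V(x)=x^4/4-x^2/2$. For bounded $\phi\ge0$ and $x\ge-\frac12$, the Green function of the diffusion gives
\[
\mathbb E_x\int_0^\varsigma\phi(X_t)\dd t=\frac2{\beta^2}\int_{-1/2}^x\int_y^\infty\phi(z)\,e^{2(V(y)-V(z))/\beta^2}\dd z\dd y .
\]
By Laplace's method, $\frac{\beta^2}2\log t_\beta\to V(0)-V(1)=\frac14$. For $\sup_x\mathbb E_x\varsigma-t_\beta$, the corresponding exponent is $V(\frac12)-V(1)=\frac9{64}$. The integral converges at infinity because $1/V'$ is integrable there. For the expected time spent in $[-\frac12,\frac12]$ before $\varsigma$, the exponent is at most $V(0)-V(\frac12)=\frac7{64}$. So both quantities are $o(t_\beta)$.

Kac's formula reads $\mathbb E_x\varsigma^k=k\,\mathbb E_x\int_0^\varsigma\mathbb E_{X_t}\varsigma^{k-1}\dd t$. By induction on $k$, it shows that $\sup_x\mathbb E_x\varsigma^k$ and $\inf_{x\ge1/2}\mathbb E_x\varsigma^k$ both equal $k!\,t_\beta^k(1+o(1))$. The lemma follows by the method of moments.
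\end{proof}

\subsection{Complete proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:kramers}, we can fix $\beta$ so that $t_\beta\ge1$ and the distribution function of $\varsigma/t_\beta$ is uniformly within $\eta/2$ of $1-e^{-s}$. For small $\alpha\le\beta^2/16$, apply Theorem \ref{thm:langevin} with tolerance $\min(\eta,\alpha^2)$, and set $n_*=t_\beta/\alpha$. This gives (1) and (2).

Suppose $\xi_n=-1$. If $m_{n-1}\ge-1$, then \eqref{eq:recursion} gives $m_n\le m_{n-1}-\beta\sqrt\alpha/2$. If $m_{n-1}\le-1$, then $m_n\le-1$, because $F$ is increasing. Since $m_n$ is bounded, there is a number $n_\sharp$ such that any run of $n_\sharp$ minus signs forces $m_n\le-1$. Likewise, any run of $n_\sharp$ plus signs forces $m_n\ge1$. A block consisting of these two runs therefore contains a reversal, for every solution. The law of large numbers, applied to disjoint blocks, gives (3) after decreasing $c$.

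Suppose (4) fails along a sequence $\alpha\to0$. For each $\alpha$, condition on a history $\xi_0,\dots,\xi_{n_k}$ for which it fails. Since $n_k$ is a stopping time, the later signs remain independent and fair. By the symmetry $(m,\xi)\mapsto(-m,-\xi)$ of \eqref{eq:recursion}, we may assume that $k$ is even. Then $m_{n_k-1}<\frac12\le m_{n_k}$, so $m_{n_k}\to\frac12$.

By the theorems of Donsker and Skorokhod, we can realize the later signs on one probability space so that, almost surely,
\[
\sqrt\alpha\sum_{1\le j\le t/\alpha}\xi_{n_k+j}\to W_t\qquad\text{locally uniformly in }t .
\]
The errors in \eqref{eq:recursion} add up to at most $\alpha t$ over $t/\alpha$ steps. By Gr\"onwall's inequality, $m_{n_k+\lfloor t/\alpha\rfloor}$ converges locally uniformly to the diffusion $X_t$ started at $\frac12$. Almost surely, $X$ goes below $-\frac12$ immediately after time $\varsigma$. Hence $(n_{k+1}-n_k)/n_*\to\varsigma/t_\beta$. Since $e^{-s}$ is continuous, the supremum in (4) has upper limit at most $\eta/2$, a contradiction. So (4) holds for all small $\alpha$, and we may also assume $n_*\ge1/\eta$.
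\end{proof}

\appendix
\section{Technical results}\label{sec:appendix}

\subsection{Compactness}
\begin{lemma}\label{lem:ehrling}
Let $V$, $H$ and $Z$ be Hilbert spaces, with $V$ compactly embedded in $H$. Let $M_s:V\to Z$ be bounded operators that depend norm-continuously on $s$ in a compact set. Let $\Pi$ be a bounded operator on $H$ that vanishes on the kernel of every $M_s$. Then for each $\eta>0$ there is $C_\eta$ such that
\[
\norm{\Pi q}_H\le\eta\norm q_V+C_\eta\norm{M_sq}_Z\qquad\text{for all }s\text{ and all }q\in V .
\]
\end{lemma}

\begin{proof}
Otherwise there are $s_n\to s$ and $q_n$ with $\norm{q_n}_V=1$, $\norm{\Pi q_n}_H\ge\eta$ and $M_{s_n}q_n\to0$. A subsequence converges weakly in $V$ and strongly in $H$ to some $q$. Then $M_sq=0$ and $\Pi q\ne0$, a contradiction.
\end{proof}

\subsection{Energy identity for scalars}
\begin{lemma}\label{lem:identity}
Let $\mathcal V$ be $H^1(\Omega_c)$, $H^1_0(\Omega_c)$ or $\TT^1$, and let the weight $\mathsf m$ be $\sigma$, $\mu$ or $1$. Let $u\in L^2_t\UU^1$. Suppose that $z\in L^2_t\mathcal V$ is weakly continuous in $L^2$ and satisfies
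\[
\mathsf m(\partial_tz+u\cdot\nabla z)=G\in L^2_t\mathcal V'
\]
against bounded test functions in $\mathcal V$. Then, for all $s\le t$,
\[
\frac12\int\mathsf m z(t)^2-\frac12\int\mathsf m z(s)^2=\int_s^t\ip{G,z}.
\]
\end{lemma}

\begin{proof}
This is the standard truncation argument. Let $T_n(z)=\max(-n,\min(z,n))$ and $S_n(z)=\int_0^zT_n$. Since $u\cdot\nabla z\in L^1_tL^1$, we have $\mathsf m\partial_tz\in L^2_t\mathcal V'+L^1_tL^1$. Mollify $z$ in time, using one-sided kernels near the endpoints. Testing the difference of two mollifications with its truncation $T_1$ shows that they form a Cauchy family in $C_tL^1$.

Now test the mollified equation with $T_n$ of the mollified solution. These test functions are uniformly bounded and converge in $L^2_t\mathcal V$, so we can pass to the limit:
\[
\int\mathsf mS_n(z(t))-\int\mathsf mS_n(z(s))=\int_s^t\ip{G,T_n(z)}-\int_s^t\!\!\int\mathsf m\,u\cdot\nabla S_n(z).
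\]
The last term vanishes, because $u$ is divergence-free and tangent to both spheres. Finally, $T_n(z)\to z$ in $L^2_t\mathcal V$ and $S_n(z)\uparrow z^2/2$ as $n\to\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} A. Agrachev and A. Sarychev, \emph{Navier--Stokes equations: controllability by means of low modes forcing}, J. Math. Fluid Mech. \textbf{7} (2005), 108--152.
\bibitem{Backus} G. Backus, \emph{A class of self-sustaining dissipative spherical dynamos}, Ann. Physics \textbf{4} (1958), 372--447.
\bibitem{BSW} J. Bedrossian, T. Schang and F. Weber, \emph{Existence of solutions for a model of the Earth's magnetic field}, arXiv:2605.21786.
\bibitem{Charve} F. Charve, \emph{Hidden asymptotics for the weak solutions of the strongly stratified Boussinesq system without rotation}, arXiv:2311.11731.
\bibitem{CKRZ} P. Constantin, A. Kiselev, L. Ryzhik and A. Zlato\v s, \emph{Diffusion and mixing in fluid flow}, Ann. of Math. \textbf{168} (2008), 643--674.
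\bibitem{CZSV} M. Coti Zelati, M. Sorella and D. Villringer, \emph{Smooth autonomous fast dynamo action on the three-torus}, arXiv:2609.04153.
\bibitem{Cox} A. Cox, \emph{Lengths of geomagnetic polarity intervals}, J. Geophys. Res. \textbf{73} (1968), 3247--3260.
\bibitem{Day} M. V. Day, \emph{On the exponential exit law in the small parameter exit problem}, Stochastics \textbf{8} (1983), 297--323.
\bibitem{DGLM} B. Desjardins, E. Grenier, P.-L. Lions and N. Masmoudi, \emph{Incompressible limit for solutions of the isentropic Navier--Stokes equations with Dirichlet boundary conditions}, J. Math. Pures Appl. \textbf{78} (1999), 461--471.
\bibitem{EM} P. Embid and A. Majda, \emph{Low Froude number limiting dynamics for stably stratified flow with small or finite Rossby numbers}, Geophys. Astrophys. Fluid Dyn. \textbf{87} (1998), 1--50.
\bibitem{FFGR} J. F\"oldes, S. Friedlander, N. Glatt-Holtz and G. Richards, \emph{Asymptotic analysis for randomly forced MHD}, arXiv:1604.06352.
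\bibitem{GV} D. G\'erard-Varet, \emph{Oscillating solutions of incompressible magnetohydrodynamics and dynamo effect}, SIAM J. Math. Anal. \textbf{37} (2005), 815--840.
\bibitem{GVR} D. G\'erard-Varet and F. Rousset, \emph{Shear layer solutions of incompressible MHD and dynamo effect}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{24} (2007), 677--710.
\bibitem{GR} G. Glatzmaier and P. Roberts, \emph{A three-dimensional self-consistent computer simulation of a geomagnetic field reversal}, Nature \textbf{377} (1995), 203--209.
\bibitem{Herzenberg} A. Herzenberg, \emph{Geomagnetic dynamos}, Philos. Trans. Roy. Soc. London Ser. A \textbf{250} (1958), 543--583.
\bibitem{HD} P. Hoyng and J. J. Duistermaat, \emph{Geomagnetic reversals and the stochastic exit problem}, Europhys. Lett. \textbf{68} (2004), 177--183.
\bibitem{NFV} V. Navarro-Fern\'andez and D. Villringer, \emph{Nonlinear instability for the 3D MHD equations around the Taylor--Couette flow}, arXiv:2510.12707.
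\bibitem{NR} V. Nersesyan and M. Rissel, \emph{Global controllability of Boussinesq flows by using only a temperature control}, arXiv:2404.09903.
\bibitem{Parker} E. N. Parker, \emph{Hydromagnetic dynamo models}, Astrophys. J. \textbf{122} (1955), 293--314.
\bibitem{Rissel} M. Rissel, \emph{Global controllability of Boussinesq channel flows only through the temperature}, arXiv:2411.02200.
\bibitem{Rowan} K. Rowan, \emph{An AI-discovered smooth random fast dynamo on $\mathbb T^3$}, arXiv:2608.20105.
\bibitem{SOH} D. Schmitt, M. Ossendrijver and P. Hoyng, \emph{Magnetic field reversals and secular variation in a bistable geodynamo model}, Phys. Earth Planet. Inter. \textbf{125} (2001), 119--124.
\end{thebibliography}

\end{document}
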